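\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\RHom}{\mathsf{R}Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

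\title[Derived embeddings in codimension one]{Varieties of general
  type in the derived categories of rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Let $X$ and $Y$ be smooth projective varieties over $\C$, with $Y$
  rationally connected and $\dim Y=\dim X+1$. If the derived category
  of $X$ embeds in that of $Y$, then $p_g(X)=0$. Hosono--Takagi showed
  that $X$ can be an Enriques surface. We show that in every dimension
  at least two, $X$ can have any non-negative Kodaira dimension. In
  particular, it can be of general type. The basic example identifies
  the derived category of a classical Campedelli surface with the
  Kuznetsov component of a terminal Fano threefold.
\end{abstract}
\maketitle

\section{Introduction}
Let $Y$ be a smooth, projective, rationally connected variety. Let $X$
be a smooth projective variety whose bounded derived category $\D(X)$
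admits a fully faithful functor to $\D(Y)$. Every $X$ occurs for some
$Y$: blow up a projective space along $X$. Blow-ups only contribute
varieties with $\dim X\leq \dim Y-2$, however, and Kuznetsov's
approach to rationality is concerned with the components of $\D(Y)$
that are larger than this \cite[\S3]{Kuz16}.

Suppose that $\dim X=\dim Y-1>0$. Comparing Hochschild homology gives
$p_g(X)=0$. This is the source of the lower bound of Kiem--Lee for
Fano dimension \cite[Cor.~1.5]{KL15}, and it forces a curve to be
rational. It says nothing about pluricanonical forms, and so leaves
the following problem: which Kodaira dimensions can $X$ have, and can
$X$ be of general type? We give a complete answer.

\begin{maintheorem}\label{T:main}
  Let $n\geq 2$ and $0\leq \kappa\leq n$ be integers. Then there are a
  smooth projective variety $X$ of dimension $n$ and Kodaira dimension
  $\kappa$, a smooth, projective, rationally connected variety $Y$ of
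  dimension $n+1$, and a fully faithful exact functor
  $\D(X)\to \D(Y)$.
\end{maintheorem}

The case $(n,\kappa)=(2,0)$ is due to Hosono--Takagi \cite{HT15}, who
proved a conjecture of Ingalls--Kuznetsov \cite[Conj.~4.2]{IK15}
relating Reye congruences to Artin--Mumford double solids. For
Enriques surfaces in Fano fourfolds, see \cite{Tuf26}. We know of no
example in the literature with $\kappa>0$. Our examples of general
type all come from the following result, in which $G=(\Z/2)^3$.

\begin{maintheorem}\label{T:campedelli}
  Let $S$ be a classical Campedelli surface, that is, a $G$-cover of
  $\PP^2$ branched along seven lines in general position, with
  $p_g=0$ and $K_S^2=2$ \textup{(}see \S\ref{S:campedelli}\textup{)}.
  Then there are a smooth intersection of three quadrics
  $W\subseteq\PP^6$, an action of $G$ on $W$, and a semiorthogonal
  decomposition
  \[
    \D([W/G])=\big\langle \D(S),\
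    \{\Orb_W\otimes\chi\}_{\chi\in\widehat{G}}\big\rangle .
  \]
  The variety $W/G$ is a Fano threefold whose singularities are $14$
  points of type $\frac12(1,1,1)$. Its blow-up $Y$ at these points is
  smooth and rationally connected, and $\D(Y)$ has a semiorthogonal
  decomposition into $\D(S)$ and $22$ exceptional objects.
\end{maintheorem}

While \cite{HT15} builds a kernel from a family of curves, we start
from Kuznetsov's description of intersections of quadrics by Clifford
algebras \cite{Kuz08}. Equivariant Clifford modules were used by
Borisov--Li \cite{BL18} and Borisov--Chan--Wang \cite{BCW21} to find
non-commutative partners of Enriques surfaces. The new point here is
that for our action of $G$ the equivariant Clifford modules are
coherent sheaves on a commutative space (Proposition \ref{P:twist}).
The reason is that the graded Clifford algebra is a twist, in the
sense of Zhang \cite{Zha96}, of a commutative algebra. The twist is
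given by the trace of the field $\F_8$.

To reach general type in higher dimensions, we vary the seven lines
(\S\ref{S:degenerate}). The total space of the resulting family of
surfaces is a Deligne--Mumford stack with a singular coarse
space. Resolving the singularities enlarges its derived category by
components that are glued along \emph{generalized points}, in the
sense of \cite{LP21} and \cite[\S7]{HP24}. We reproduce this gluing on
the rationally connected side by blowing up quartic del Pezzo
surfaces. The cases $\kappa<n$ are simpler and use elliptic fibrations
(\S\ref{S:proof}). We do not address whether $Y$ in Theorem
\ref{T:main} can be taken to be rational, or to be a smooth Fano
variety.

Appendix \ref{A:involutions} contains the results that let us pass
between quotient stacks and smooth varieties.

\subsection{Assumptions and conventions}
We work over $\C$. If $X$ is a variety or a Deligne--Mumford stack,
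then $\D(X)$ is its bounded derived category of coherent sheaves, with
its standard enhancement. All functors are derived. In a
semiorthogonal decomposition $\langle\mathsf{B},\mathsf{A}\rangle$
there are no non-zero morphisms from $\mathsf{A}$ to $\mathsf{B}$. We
use the following three results.

\emph{Gluing} \cite[\S4]{KuL15}. An enhanced triangulated category
$\langle\mathsf{B},\mathsf{A}\rangle$ is determined up to equivalence
by $\mathsf{B}$, $\mathsf{A}$, and the bimodule
$(B,A)\mapsto\RHom(B,A)$. Our isomorphisms of bimodules come from
adjunctions and morphisms of Fourier--Mukai kernels, so they hold for
the enhancements.

\emph{Blow-ups} \cite{Orl92}. Let $\sigma$ be the blow-up of a smooth
variety along a smooth center $\Sigma$ of codimension $2$, with
exceptional divisor $E$. For $F\in\D(\Sigma)$, let $\Theta(F)$ be the
pushforward from $E$ of $\Orb_E(E)\otimes F$. Then $\sigma^*$ and
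$\Theta$ are fully faithful, and
\begin{equation}\label{E:blowup}
  \begin{aligned}
    \RHom(\sigma^*A,\Theta(F))&=0,\\
    \RHom(\Theta(F),\sigma^*A)&\simeq\RHom_\Sigma(F,A|_\Sigma)[-1].
  \end{aligned}
\end{equation}
The second formula is duality for the divisor $E$.

\emph{Rational connectedness} \cite[Cor.~1.3]{GHS03}. If a dominant
morphism of projective varieties has rationally connected target and
general fiber, then its source is rationally connected.

\section{Diagonal quadrics}\label{S:quadrics}
Let $G=(\Z/2)^3$ and identify $\widehat{G}$ with the additive group of
$\F_8$. Let $\PP^6$ have coordinates $x_\chi$, indexed by
$\chi\in\F_8^\times$, and let $G$ act on $x_\chi$ through $\chi$. We
call three distinct elements of $\F_8^\times$ \emph{special} if their
sum is $0$. Equivalently, they are the non-trivial characters that are
trivial on some non-trivial $c\in G$. Hence, the fixed locus of $c$ in
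$\PP^6$ is the disjoint union of a $\PP^2$ and a $\PP^3$.

Let $B$ be a smooth projective variety with a line bundle $\cL_B$. Set
$P=\PP^2\times B$ and $\cL=\Orb(1)\boxtimes\cL_B$. Fix seven sections
$\ell_\chi$ of $\cL$ such that:
\begin{itemize}
\item[(A1)] at each point of $P$, those $\ell_\chi$ that vanish have
  linearly independent differentials;
\item[(A2)] for each $b\in B$, the $\ell_\chi(-,b)$ define seven
  distinct lines in $\PP^2$, no four of which are concurrent.
\end{itemize}
Let $q=\sum_\chi\ell_\chi x_\chi^2$. We attach three $G$-varieties to
these data:
\begin{align*}
  \cQ&=\{(x,p,b)\in\PP^6\times P : q(x,p,b)=0\},\\
  W&=\{(x,b)\in\PP^6\times B : q(x,-,b)=0\},\\
  Z&=\{(z,p,b)\in\PP^6\times P :
     [z_\chi^2]_\chi=[\ell_\chi(p,b)]_\chi\}.
\end{align*}

\begin{lemma}\label{L:geometry}
  The varieties $\cQ$, $W$, and $Z$ are smooth. Moreover:
  \begin{enumerate}
  \item\label{LI:W} $\pi\colon W\to B$ is flat, its fibers are
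    complete intersections of three quadrics, and each non-trivial
    element of $G$ has finitely many fixed points on each fiber;
  \item\label{LI:Z} $Z\to P$ is finite and flat, and
    $\omega_Z^{\otimes2}$ is the pullback of
    $\omega_P^{\otimes2}\otimes\cL^{\otimes7}$;
  \item\label{LI:stab} a point of $Z$ has non-trivial stabilizer if
    and only if a special triple of the $\ell_\chi$ vanishes there, in
    which case the stabilizer has order $2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  At a singular point of $\cQ$ we would have $\ell_\chi x_\chi=0$ for
  all $\chi$ and $\sum x_\chi^2\,d\ell_\chi=0$, contrary to (A1). A
  relation among the differentials of the three equations of $W$ at
  $(x,b)$ gives a point $p$ such that $\cQ$ is singular at
  $(x,p,b)$. Hence, $W$ is smooth.

  A point $x$ lies on $W_b$ if and only if $(x_\chi^2)_\chi$ is a
  linear relation among the forms $\ell_\chi(-,b)$. By (A2), these
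  relations form a space of dimension $4$, and those involving only a
  given three or four of the forms have dimension at most $1$. This
  gives \eqref{LI:W}.

  Locally, $Z$ is obtained by trivializing $\cL$ with one of the
  $\ell_\chi$ and taking square roots of the other six. So $Z$ is
  smooth by (A1), and \eqref{LI:Z} is the Hurwitz formula. It is
  connected because each fiber $Z_b$ is a complete intersection of
  four quadrics in $\PP^6$. Finally, \eqref{LI:stab} holds because at
  most three of the $z_\chi$ vanish at any point.
\end{proof}

\section{Clifford modules}\label{S:clifford}
Let $\Gamma=\Z\times\F_8$. Let
$\cA=\bigoplus_{k\in\Z}\cL^{\otimes k}$, with $\cL$ in degree
$(2,0)$. Consider the sheaves of $\Gamma$-graded algebras on $P$:
\begin{align*}
  \cC&=\cA[z_\chi]/(z_\chi^2-\ell_\chi),\\
  \cB&=\cA\langle e_\chi\rangle/(e_\chi^2-\ell_\chi,\
       e_\chi e_{\chi'}+e_{\chi'}e_\chi \text{ for }\chi\neq\chi'),
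\end{align*}
where $\cA$ is central and $z_\chi$, $e_\chi$ have degree $(1,\chi)$.
Modules will be finitely generated left modules, and subscripts refer
to the $\Z$-grading. Note that a grading by $\F_8=\widehat{G}$ is the
same as an action of $G$.

The spectrum of $\cC$ is a $\mathbf{G}_m$-torsor over $Z$, so
$\Gamma$-graded $\cC$-modules are coherent sheaves on $[Z/G]$. The
sheaf on $Z$ given by a module $M$ has pushforward $M_0$ to
$P$. Similarly, some $e_\chi$ is a unit near each point of $P$, so
$M\mapsto M_0$ identifies $\Z$-graded $\cB$-modules with modules over
$\cB_0$, which is the even Clifford algebra of $q$. It identifies
$\Gamma$-graded $\cB$-modules with $G$-equivariant $\cB_0$-modules.

\begin{proposition}\label{P:twist}
  For $\chi\in\F_8^\times$, define a character of $\Gamma$ by
  \[
    \varepsilon_\chi(k,\psi)=(-1)^{k+\Tr(\psi/\chi)},
  \]
  where $\Tr\colon\F_8\to\F_2$ is the trace. Then the rule
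  \[
    e_\chi m=\varepsilon_\chi(\deg m)\,z_\chi m
  \]
  defines an isomorphism between the categories of $\Gamma$-graded
  $\cC$-modules and $\Gamma$-graded $\cB$-modules.
\end{proposition}
\begin{proof}
  Each $\varepsilon_\chi$ is trivial on the degrees of $\cA$, so the
  rule is a bijection between $\cA$-linear operators of degree
  $(1,\chi)$. If $m$ has degree $\gamma$, then
  \[
    e_\chi e_{\chi'}m=\varepsilon_\chi(1,\chi')\,
    \varepsilon_\chi(\gamma)\,\varepsilon_{\chi'}(\gamma)\,
    z_\chi z_{\chi'}m.
  \]
  Since $\Tr(1)=1$, we have $\varepsilon_\chi(1,\chi)=1$ and so
  $e_\chi^2=z_\chi^2$. Now let $\chi\neq\chi'$ and $u=\chi'/\chi$.
  One of $u$, $u^{-1}$ is a root of $x^3+x+1$ and has trace $0$. The
  other is a root of $x^3+x^2+1$ and has trace $1$. Hence,
  $\varepsilon_\chi(1,\chi')=-\varepsilon_{\chi'}(1,\chi)$, and
  $e_\chi$, $e_{\chi'}$ anticommute if and only if $z_\chi$,
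  $z_{\chi'}$ commute.
\end{proof}

We write $(k)$ for the twist by $\Orb_{\PP^6}(k)$. The operator
$\delta=\sum_\chi x_\chi e_\chi$ satisfies $\delta^2=q$. Since
$s\colon\cQ\to P$ is flat, every $\Z$-graded $\cB$-module $M$ gives an
exact sequence on $\PP^6\times P$:
\begin{equation}\label{E:spinor}
  0\to M_0(-2)\xrightarrow{\delta}M_1(-1)\to\cS(M)\to0,
\end{equation}
where $\cS(M)$ is a sheaf on $\cQ$. By
\cite[Thm.~4.2 and its proof]{Kuz08}, which applies to every flat
quadric fibration over a smooth base, the resulting functor
$\cS\colon\D(P,\cB_0)\to\D(\cQ)$ is fully faithful. Let
$j\colon\PP^2\times W\to\cQ$ be the inclusion and
$\mathrm{pr}\colon\PP^2\times W\to W$ the projection. Set
\[
  \gamma=\mathrm{pr}_*j^*\quad\text{and}\quad
  \Phi=\gamma\circ\cS\colon\D(P,\cB_0)\to\D(W).
\]
The following is a relative version of part of
\cite[Thm.~5.5]{Kuz08}.

\begin{proposition}\label{P:embedding}
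  The functor $\Phi$ is fully faithful and $\pi_*\Phi=0$. It induces a
  fully faithful functor $\Phi\colon\D([Z/G])\to\D([W/G])$.
\end{proposition}
\begin{proof}
  Let $r\colon\cQ\to\PP^6\times B$ be the projection and let $h$ be
  the hyperplane class of $\PP^2$. The right adjoint of $\gamma$ is
  $\gamma'=j_*(\mathrm{pr}^*(-)\otimes\Orb(-3h))[2]$. By
  \cite[Prop.~2.10]{Orl06}, twisted by $\Orb(-3h)$, the functors
  $\gamma'$ and $r^*$ are fully faithful and
  \[
    \D(\cQ)=\big\langle\gamma'\D(W),\ r^*\D(\PP^6\times B)(-2h),\
    r^*\D(\PP^6\times B)(-h)\big\rangle.
  \]
  Hence, for $A\in\D(\cQ)$ there are distinguished triangles
  \begin{align*}
    K_1&\to A\to A_1, & K_1&=r^*r_*(A(h))(-h),\\
    K_2&\to A_1\to\gamma'\gamma A, & K_2&=r^*r_*(A_1(2h))(-2h).
  \end{align*}
  Let $\mathsf{K}\subseteq\D(\cQ)$ be generated by the objects
  $(s^*F)(k)$ with $F\in\D(P)$ and $-4\leq k\leq-1$. Suppose that $A$
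  is in the image of $\cS$. By \eqref{E:spinor}, each $r_*(A(ih))$ is
  built from $\Orb(k)\boxtimes\D(B)$ with $k=-2,-1$. Also,
  $r_*\Orb(h)$ is the cone of a map
  $\Orb(-2)\boxtimes\cL_B^{-1}\to\Orb^{\oplus3}$. The projection
  formula now gives $K_1$, $K_2\in\mathsf{K}$.

  The sheaves $\Orb_{\PP^6}(k)$ have no cohomology for
  $-6\leq k\leq-1$. It follows that $s_*\mathsf{K}=0$, and that
  $s_*(A'(k))=0$ whenever $A'$ is in the image of $\cS$ and
  $-4\leq k\leq0$. Since $\omega_s=(s^*\cL)(-5)$, duality for $s$
  gives $\RHom(A',\mathsf{K})=0$. Therefore,
  \[
    \RHom(\gamma A',\gamma A)\simeq\RHom(A',\gamma'\gamma A)
    \simeq\RHom(A',A),
  \]
  and $\Phi$ is fully faithful. We also have
  $s_*\gamma'\gamma A=0$. If $F\in\D(B)$ has pullback $F_\cQ$ to
  $\cQ$, then $\gamma F_\cQ\simeq\pi^*F$, and so
  $\RHom(\pi^*F,\gamma A)\simeq\RHom(F_\cQ,\gamma'\gamma A)=0$. That
  is, $\pi_*\Phi=0$.

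  The construction of $\Phi$ is $G$-equivariant, and equivariant
  morphisms are the invariant ones. The last claim thus follows from
  Proposition \ref{P:twist}.
\end{proof}

\begin{remark}\label{R:point}
  Let $M$ be a module over the fiber of $\cB$ at $(p,b)$. By
  \eqref{E:spinor}, $\cS(M)$ is a maximal Cohen--Macaulay sheaf on the
  quadric $\cQ_{(p,b)}$. Near this quadric, $j$ is cut out by two
  further quadrics of the net, and these form a regular sequence on
  $\cS(M)$ because $\dim W_b=3$. Hence, $\Phi(M)$ is the underived
  restriction $\cS(M)|_{W_b}$.
\end{remark}

\section{Campedelli surfaces}\label{S:campedelli}
Let $B$ be a point. Then (A1) and (A2) say that the seven lines are in
general position. By Lemma \ref{L:geometry}, $Z\subseteq\PP^6$ is a
smooth intersection of four quadrics on which $G$ acts freely. The
surfaces $S=Z/G$ are the \emph{classical Campedelli surfaces} (see,
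e.g., \cite{MPR09}). They have ample canonical bundle, $K_S^2=2$, and
$p_g=0$.

\begin{proof}[Proof of Theorem \ref{T:campedelli}]
  By \cite[Thm.~5.5]{Kuz08}, the category $\D(W)$ has a semiorthogonal
  decomposition into $\D(\PP^2,\cB_0)$, embedded by restricting the
  kernel of $\cS$, and a single line bundle. Since $\pi_*\Phi=0$, the
  image of $\Phi$ in $\D(W)$ is $\Orb_W^\perp$. An equivariant object
  is a direct summand of the object induced from its underlying
  complex, and $\Phi$ commutes with induction. Hence, the image of the
  fully faithful functor $\Phi\colon\D(S)\to\D([W/G])$ consists of all
  equivariant complexes with no cohomology on $W$. This is the right
  orthogonal to the eight mutually orthogonal exceptional objects
  $\Orb_W\otimes\chi$.

  Any three of the $\ell_\chi$ are independent, and any four satisfy a
  unique relation, which has no zero coefficient. So each of the seven
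  involutions fixes exactly $8$ points of $W$, and these sets are
  disjoint. They form $56/4=14$ orbits. Since $W$ is Fano and
  $W\to W/G$ is \'etale in codimension $1$, the variety $W/G$ is Fano
  and rationally connected. Proposition \ref{P:resolution}(2) gives
  $14$ further exceptional objects on $Y$, and the asserted
  decomposition.
\end{proof}

\section{Degenerate fibers and generalized points}\label{S:degenerate}
Let $n\geq3$. Choose seven general sections $\ell_\chi$ of $\Orb(1,1)$
on $\PP^2\times\PP^1$. This is a general pencil of $7$-tuples of
linear forms, so it misses any given subset of codimension $2$ and
meets the $35$ determinantal hypersurfaces transversally. Hence, (A1)
and (A2) hold, and so does:
\begin{itemize}
\item[(A3)] each member has at most one triple point $p$; if it has
  one, then the three lines through $p$ and the six lines joining $p$
  to the pairwise intersections of the other four are all distinct.
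\end{itemize}
Let $\Delta\subseteq\PP^1$ be the finite set of members with a triple
point, and let $\Delta_0\subseteq\Delta$ consist of those where the
triple is special. We write $T\to\PP^1$ for the fourfold ``$W$''
attached to this pencil.

Let $B\subseteq\PP^1\times\PP^{n-2}$ be a general hypersurface of
bidegree $(1,n)$. Then $B$ is smooth and rational, and the projection
$f\colon B\to\PP^1$ is smooth over $\Delta$. The pullbacks of the
$\ell_\chi$ to $\PP^2\times B$ therefore satisfy (A1) and (A2), with
$\cL_B=f^*\Orb(1)$. For the rest of this section, $Z$ and
$W=T\times_{\PP^1}B$ are the resulting varieties, of dimensions $n$
and $n+1$.

Fix $t\in\Delta_0$, with triple point $p$, and set $R_t=f^{-1}(t)$.
Let $u_1,u_2,u_3$ be the coordinates of $\PP^6$ indexed by the special
triple, and let $c\in G$ be the involution that fixes them. Rescale
the other four coordinates to $v_1,\dots,v_4$ so that
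\[
  q(-,p,t)=v_1^2-v_2^2-v_3^2+v_4^2=y_1y_2-y_3y_4,
\]
where $y_1=v_1+v_2$, $y_2=v_1-v_2$, $y_3=v_3+v_4$, and $y_4=v_3-v_4$.
The group $G$ acts on the $v_i$ by all even changes of sign.

There are $8$ points of $Z$ over each point of $\{p\}\times R_t$. They
form two orbits, each with stabilizer $\langle c\rangle$, and changing
the sign of one non-zero coordinate interchanges the orbits. It
follows that the locus of non-trivial stabilizers in $[Z/G]$ has
codimension $3$ and is of the form
\begin{equation}\label{E:stacky}
  i\colon R\times B\mu_2\hookrightarrow[Z/G],\qquad
  R=\coprod_{t\in\Delta_0}(R_t\amalg R_t).
\end{equation}

Let $H\subseteq G$ be the subgroup of index $2$ that fixes $v_1v_2$.
The $y_i$ are eigenvectors for $H$. The character of $y_1,y_2$ differs
from that of $y_3,y_4$. Both are non-trivial on $c\in H$, so both
differ from the characters of the $u_k$. For $a\in\{1,2\}$ and
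$b\in\{3,4\}$, set
\[
  \Sigma_{ab}=T_t\cap\{y_a=y_b=0\}.
\]
These are $H$-stable, and the other elements of $G$ interchange
$\Sigma_{13}$ with $\Sigma_{24}$, and $\Sigma_{14}$ with
$\Sigma_{23}$.

\begin{lemma}\label{L:del-pezzo}
  Each $\Sigma_{ab}$ is a smooth quartic del Pezzo surface. At each
  point of $T_t$ where all the $y_i$ vanish, they are local
  coordinates on $T$, in which $\Sigma_{ab}=\{y_a=y_b=0\}$.
\end{lemma}
\begin{proof}
  The space $\{y_a=y_b=0\}\simeq\PP^4$ has coordinates
  $u_1,u_2,u_3,v_1,v_3$, and $q(-,-,t)$ is diagonal in them. Its five
  coefficients are linear forms on $\PP^2$ that vanish at $p$. They
  define five of the lines in (A3), so are pairwise
  non-proportional. Hence, $\Sigma_{ab}$ is a smooth intersection of
  two quadrics.

  The scheme $T\cap\{y_1=\dots=y_4=0\}$ is open in the fixed scheme of
  $c$, so it is smooth. It lies over $\Delta_0$, so it is finite by
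  Lemma \ref{L:geometry}\eqref{LI:W}. Thus, the $y_i$ generate the
  maximal ideal at each of its points. The last claim follows by
  comparing dimensions.
\end{proof}

Both $\omega_{\Sigma_{ab}}$ and $\omega_T|_{\Sigma_{ab}}$ are
isomorphic to $\Orb(-1)$. So the determinant of the normal bundle of
$\Sigma_{13}$ in $T$ is $\Orb\otimes\psi$ for a character $\psi$ of
$H$. The automorphism $\tau\colon v_4\mapsto-v_4$ of $T$ commutes with
$G$ and carries $\Sigma_{13}$ to $\Sigma_{14}$, so the same $\psi$
works for $\Sigma_{14}$. Let $\cI_{ab}\subseteq\Orb_{T_t}$ be the
ideal of $\Sigma_{ab}$.

A generalized point of a Deligne--Mumford stack over $\C$ is a closed
point together with an irreducible representation of its
stabilizer. The next lemma says that $\Phi$ takes certain generalized
points to these ideals.

\begin{lemma}\label{L:points}
  There are a labelling $R_t^+$, $R_t^-$ of the two copies of $R_t$ in
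  \eqref{E:stacky} and characters $\xi_\pm$ of $\mu_2$ such that,
  functorially in $F\in\D(R_t^\pm)$,
  \begin{align*}
    \Phi(i_*(F\otimes\xi_+))&\simeq
      \Ind_H^G(\cI_{13}\otimes\psi)\boxtimes F,\\
    \Phi(i_*(F\otimes\xi_-))&\simeq
      \Ind_H^G(\cI_{14}\otimes\psi)\boxtimes F.
  \end{align*}
  The right sides are pushed forward from $T_t\times R_t\subseteq W$.
\end{lemma}
\begin{proof}
  Let $J$ be the ideal $(y_1,y_3)$ on the quadric $y_1y_2=y_3y_4$.
  Then $J\otimes\psi$ has an $H$-equivariant resolution on $\PP^6$:
  \[
    0\to M_0(-2)\xrightarrow{\delta}M_1(-1)\to J\otimes\psi\to0,
    \qquad \delta=\begin{pmatrix}y_3&y_2\\-y_1&-y_4\end{pmatrix},
  \]
  with $\dim M_0=\dim M_1=2$. The determinant of $\delta$ is
  $q(-,p,t)$. So the coefficients of the $x_\chi$ in $\delta$ and in
  its adjugate satisfy the Clifford relations. They define an
  $H$-equivariant $\Z$-graded Clifford module $M$ at $(p,t)$, with
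  $\cS(M)=J\otimes\psi$. The two further quadrics of the net form a
  regular sequence on $\{y_1=y_3=0\}$, so $J|_{T_t}=\cI_{13}$. Set
  $N_+=\Ind_H^GM$. Our data are constant along $R_t$, so Remark
  \ref{R:point} gives
  \[
    \Phi(N_+\boxtimes F)\simeq
    \Ind_H^G(\cI_{13}\otimes\psi)\boxtimes F.
  \]

  By Proposition \ref{P:twist}, $N_+$ is a $G$-equivariant sheaf of
  length $\dim(N_+)_0=4$ on the fiber of $Z$ over a point of
  $\{p\}\times R_t$. Both orbits in that fiber have $4$ points. Hence,
  $N_+$ is a line bundle on one reduced orbit, that is, a generalized
  point. This defines $R_t^+$ and $\xi_+$. Applying $\tau$ gives a
  module $N_-$ for $\cI_{14}$. It differs from $N_+$ by the sign of
  the $e_\chi$ that corresponds to $v_4$, and so by the sign of one
  $z_\chi$. It is therefore a generalized point on the other orbit.
\end{proof}

Let $\xi$ be the line bundle on $R\times B\mu_2$ given by the
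characters $\xi_\pm$, for all $t\in\Delta_0$.

\begin{proposition}\label{P:gluing}
  There are a smooth projective $G$-variety $W'$, an equivariant
  birational morphism $\sigma\colon W'\to W$, and a fully faithful
  functor $\Theta\colon\D(R)\to\D([W'/G])$ such that no non-trivial
  element of $G$ fixes a divisor of $W'$ pointwise, and
  \begin{align*}
    \RHom(\sigma^*\Phi(N),\Theta(F))&=0,\\
    \RHom(\Theta(F),\sigma^*\Phi(N))&\simeq\RHom(i_*(F\otimes\xi),N),
  \end{align*}
  functorially in $F\in\D(R)$ and $N\in\D([Z/G])$.
\end{proposition}
\begin{proof}
  The constructions for distinct $t\in\Delta_0$ have disjoint
  supports, so we consider one of them. By Lemma \ref{L:del-pezzo},
  $\Sigma_{13}$ and $\Sigma_{24}$ meet transversally. Blow them up in
  turn. The result is the fiber product of the two blow-ups, so it is
  independent of the order and $G$ acts on it. The ideals of these two
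  surfaces cut out the Cartier divisors $\{y_3=0\}$ and $\{y_2=0\}$ on
  $\Sigma_{14}$. Hence, the strict transform of $\Sigma_{14}$ is
  isomorphic to $\Sigma_{14}$, and the exceptional divisors restrict
  to these two divisors. Similar statements hold for
  $\Sigma_{23}$. The two strict transforms are disjoint, since
  $[y_1:y_3]$ is $[0:1]$ on one and $[1:0]$ on the other. Blow them up
  to obtain $T'$, and set $W'=T'\times_{\PP^1}B$.

  Then $W'$ is obtained from $W$ by the same blow-ups, with all
  centers multiplied by $R_t$. Fixed loci in $W$ have codimension at
  least $3$ by Lemma \ref{L:geometry}\eqref{LI:W}, while every divisor
  of $W'$ has image of codimension at most $2$. So no divisor of $W'$
  is fixed.

  Let $E_{ab}\subseteq W'$ be the total transform of the exceptional
  divisor over $\Sigma_{ab}\times R_t$. For $F\in\D(R_t)$, set
  $\Theta_{ab}(F)=\Orb_{E_{ab}}(E_{ab})\otimes F$. Since
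  $\mathsf{R}\Gamma(\Sigma_{ab},\Orb)=\C$, each
  $\Theta_{ab}\colon\D(R_t)\to\D(W')$ is fully faithful. Define
  $\Theta$ on $\D(R_t^+)$ and $\D(R_t^-)$ to be
  \[
    \Theta_+=\Theta_{13}\oplus\Theta_{24}=\Ind_H^G\Theta_{13}
    \quad\text{and}\quad
    \Theta_-=\Theta_{14}\oplus\Theta_{23}=\Ind_H^G\Theta_{14}.
  \]

  We check that $\Theta$ is fully faithful. The images of
  $\Theta_{13}$ and $\Theta_{24}$ are mutually orthogonal, by
  \eqref{E:blowup} applied to each order of the first two
  blow-ups. Those of $\Theta_{14}$ and $\Theta_{23}$ have disjoint
  supports. Hence, $\Theta_+$ and $\Theta_-$ are fully faithful. There
  are no morphisms from $\Theta_+$ to $\Theta_-$, again by
  \eqref{E:blowup}. In the other direction, \eqref{E:blowup} gives
  \[
    \RHom(\Theta_-(F),\Theta_+(F'))\simeq\RHom(F,F')\otimes
    \bigoplus_{k=2,3}
    \mathsf{R}\Gamma(\Sigma_{14},\Orb_{C_k}(C_k))^H[-1],
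  \]
  where $C_k=\{y_k=0\}$. The cohomology of $\Orb_{\Sigma_{14}}(C_k)$
  consists of the functions $l/y_k$, with $l$ in the span of
  $u_1,u_2,u_3,y_2,y_3$. The character of $y_k$ occurs exactly once in
  this span, so the only invariant functions are the constants. It
  follows that $\Orb_{C_k}(C_k)=\Orb(C_k)/\Orb$ has no invariant
  cohomology, as required.

  The first formula of the proposition is immediate from
  \eqref{E:blowup}. For the second, let $A=\Phi(N)$ and
  $F\in\D(R_t^+)$. By \eqref{E:blowup} and duality for
  $\Sigma_{13}\times R_t\subseteq W$,
  \begin{align*}
    \RHom(\Theta_+(F),\sigma^*A)
    &\simeq\RHom_{\Sigma_{13}\times R_t}
      (\Orb\boxtimes F,A|_{\Sigma_{13}\times R_t})^H[-1]\\
    &\simeq\RHom_W((\Orb_{\Sigma_{13}}\otimes\psi)\boxtimes F,A)^H[1].
  \end{align*}
  The complex $\Orb_{T_t}\boxtimes F$ is pulled back from $B$, and
  $\pi_*A=0$ by Proposition \ref{P:embedding}. Hence, the last term is
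  $\RHom_W((\cI_{13}\otimes\psi)\boxtimes F,A)^H$. By Lemma
  \ref{L:points} and the full faithfulness of $\Phi$, this is
  $\RHom(i_*(F\otimes\xi),N)$. The same argument, with $\Sigma_{14}$,
  applies to $\Theta_-$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}
We first treat $\kappa=n$. If $n=2$, then this is Theorem
\ref{T:campedelli}. Let $n\geq3$ and use the notation of
\S\ref{S:degenerate}. Let $X\to Z/G$ be the resolution of Proposition
\ref{P:resolution}. Since $\omega_B=\Orb(-1,1)$, Lemma
\ref{L:geometry}\eqref{LI:Z} shows that $\omega_Z^{\otimes2}$ is the
pullback of the ample bundle $\Orb(1)\boxtimes\Orb(5,2)$. The map
$Z\to Z/G$ is \'etale in codimension $1$, so $K_{Z/G}$ is ample. The
discrepancies of $X\to Z/G$ are positive, so $X$ is of general type.

By Proposition \ref{P:resolution}(2), $\D(X)$ is the gluing of $\D(R)$
and $\D([Z/G])$ along the bimodule $\RHom(i_*(F\otimes\xi),N)$. By
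Propositions \ref{P:embedding} and \ref{P:gluing}, so is the full
subcategory
\[
  \big\langle\Theta\D(R),\ \sigma^*\Phi\D([Z/G])\big\rangle
  \subseteq\D([W'/G]).
\]
Hence, the two are equivalent. By Proposition \ref{P:small},
$\D([W'/G])$ embeds in $\D(Y)$ for a smooth projective variety $Y$
that is birational to $W/G$. The general fiber of $W\to B$ is a smooth
Fano threefold and $B$ is rational. So $W$ and $Y$ are rationally
connected, which proves this case.

Now assume that $0\leq\kappa\leq n-1$. Let $V_0\to(\PP^1)^{n-1}$ be
the double cover $w^2=g$, where $g$ is a general form in the squares
of the homogeneous coordinates, of degree $6$ in $\kappa$ of the
factors and of degree $4$ in the others. Then $V_0$ is smooth, of
Kodaira dimension $\kappa$. The involution that is
$[s_0:s_1]\mapsto[s_0:-s_1]$ on every factor has two commuting lifts
$\iota$, $\iota'$ to involutions of $V_0$, and $\iota\iota'$ is the
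covering involution. Over each of its finitely many fixed points lie
two points of $V_0$, and these are fixed by exactly one of the
lifts. Let $V$ be the blow-up of $V_0$ at all these points. Then
$G'=\langle\iota,\iota'\rangle\simeq(\Z/2)^2$ acts faithfully on $V$,
the fixed loci of $\iota$ and $\iota'$ are divisors or are empty, and
$V/\langle\iota\iota'\rangle$ is rational.

Let $C$ be an elliptic curve with a point $o'$ of order $2$. Let $G'$
act on $C$ by $\iota(x)=-x$ and $\iota'(x)=o'-x$. Since $\iota\iota'$
acts freely on $C$, the non-trivial stabilizers on $C\times V$ have
order $2$ and occur in pure codimension $2$. By Proposition
\ref{P:resolution}(1), there is a projective crepant resolution
$X\to(C\times V)/G'$ with
\[
  \D(X)\simeq\D([(C\times V)/G']).
\]
The Kodaira dimension of $X$ is that of $C\times V$, which is
$\kappa$.

Let $U\subseteq C\times\Sym^2C$ be the universal divisor. The sum map
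$m\colon\Sym^2C\to C$ is a $\PP^1$-bundle. For $x$, $x'\in C$, we have
$\Orb(U_x-U_{x'})\simeq m^*N$ with $N$ of degree $0$. Pulling back to
$C\times C$ shows that $N$ is trivial only if $x=x'$. Thus,
$\RHom(\Orb(-U_x),\Orb(-U_{x'}))$ is $0$ if $x\neq x'$ and is
$\C\oplus\C[-1]$ if $x=x'$. These are the hypotheses of the
Bondal--Orlov criterion \cite[Thm.~1.1]{BO95}, so the kernel
$\Orb(-U)$ defines a fully faithful functor $\D(C)\to\D(\Sym^2C)$.
This kernel is $G'$-equivariant. Multiplying by $V$ and taking
invariants, we obtain a fully faithful functor
\[
  \D([(C\times V)/G'])\to\D([(\Sym^2C\times V)/G']).
\]
The group $G'$ acts faithfully on both $\Sym^2C$ and $V$, so no
non-trivial element fixes a divisor of the product. By Proposition
\ref{P:small}, the target embeds in $\D(Y)$ for a smooth projective
$(n+1)$-fold $Y$ that is birational to $(\Sym^2C\times V)/G'$.

It remains to see that $Y$ is rationally connected. The map $m$ takes
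both $\iota$ and $\iota'$ to $-1$, so it induces a morphism
$(\Sym^2C\times V)/G'\to C/\{\pm1\}=\PP^1$. Its general fiber is
$(\PP^1\times V)/\langle\iota\iota'\rangle$, which maps to the
rational variety $V/\langle\iota\iota'\rangle$ with general fiber
$\PP^1$. Two applications of \cite[Cor.~1.3]{GHS03} finish the
proof. \qed

\appendix
\section{Quotients by involutions}\label{A:involutions}
The embeddings and decompositions below are essentially those of
Krug--Ploog--Sosna \cite{KPS18} for a group of order $2$. We give
proofs because we need to iterate the embedding and to know the gluing
bimodule.

Let $\mu_2$ act on a smooth variety $U$, with fixed locus of
codimension at least $2$. Let $\tilde U$ be the blow-up of the fixed
locus, with exceptional divisor $\tilde E$. Then $U_1=\tilde U/\mu_2$
is smooth. Let $E\subseteq U_1$ be the image of $\tilde E$. For
$a\in\{0,1\}$, consider
\[
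  [U/\mu_2]\xleftarrow{\ \beta\ }[\tilde U/\mu_2]
  \xrightarrow{\ \rho\ }U_1,\qquad
  \Psi_a=\rho_*(\beta^*(-)\otimes\Orb(a\tilde E)).
\]
The morphisms $\beta$ and $\rho$ are proper, tame, and of finite
tor-dimension. For such morphisms, pushforward has a right adjoint
that preserves bounded coherent complexes and commutes with flat base
change \cite[Thm.~3.1]{HP24}. So the full faithfulness,
orthogonality, and generation statements below can be checked \'etale
locally on $U/\mu_2$. Let $L$ be the line bundle on $U_1$ with
$\rho^*L=\Orb(-\tilde E)\otimes\sgn$. Then $L^{\otimes2}=\Orb(-E)$,
and
\[
  \Psi_a(\Orb)=\Orb,\qquad\Psi_a(\Orb\otimes\sgn)=L^{\otimes(1-2a)}.
\]

\begin{lemma}\label{L:involution}
  The functors $\Psi_0$ and $\Psi_1$ are fully faithful.
\end{lemma}
\begin{proof}
  We may assume that $U$ is affine, so that $\Orb$ and
  $\Orb\otimes\sgn$ generate $\D([U/\mu_2])$. The derived pushforwards
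  of $\Orb$ and $\Orb(\tilde E)$ to $U$ are $\Orb_U$. That of
  $\Orb(-\tilde E)$ is the ideal of the fixed locus, which contains
  all anti-invariant functions. Hence,
  $\mathsf{R}\Gamma(U_1,\Orb)$ is the space of invariant functions on
  $U$, and $\mathsf{R}\Gamma(U_1,L^{\pm1})$ is the space of
  anti-invariant ones. Since $\Psi_a$ is the identity away from the
  fixed locus, it induces isomorphisms on $\RHom$ between the
  generators.
\end{proof}

For the rest of this appendix, $G$ is any elementary abelian $2$-group
acting faithfully on a smooth projective variety $M$.

\begin{proposition}\label{P:small}
  If no non-trivial element of $G$ fixes a divisor of $M$ pointwise,
  then there are a smooth projective variety $Y$, birational to $M/G$,
  and a fully faithful functor $\D([M/G])\to\D(Y)$.
\end{proposition}
\begin{proof}
  Let $1\neq g\in G$. Form $M_1=\tilde M/\langle g\rangle$ as above,
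  and set $G_1=G/\langle g\rangle$. The functor $\Psi_0$ is
  equivariant, so Lemma \ref{L:involution} gives a fully faithful
  functor $\D([M/G])\to\D([M_1/G_1])$. By induction on $|G|$, it
  suffices to check the hypothesis for $G_1$ and $M_1$. Suppose that
  $g'\in G$ fixes a prime divisor of $M_1$ pointwise. If this divisor
  is not exceptional, then $g'$ or $gg'$ fixes a divisor of $M$.
  Otherwise, $g'$ fixes a component of $M^g$ pointwise and acts on its
  normal bundle by $\pm1$, so $g'$ or $gg'$ acts trivially on a
  tangent space of $M$. In either case, $g'\in\langle g\rangle$.
\end{proof}

\begin{proposition}\label{P:resolution}
  Assume that all non-trivial stabilizers of $[M/G]$ have order $2$,
  and that their locus $i\colon\mathcal{R}\hookrightarrow[M/G]$ has
  pure codimension $d\geq2$. Let $X$ be the coarse space of the
  blow-up of $[M/G]$ along $\mathcal{R}$. Then $X$ is smooth and
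  projective, and $X\to M/G$ has discrepancies $(d-2)/2$.
  \begin{enumerate}
  \item If $d=2$, then $\D(X)\simeq\D([M/G])$.
  \item Let $d=3$ and $\mathcal{R}=R\times B\mu_2$. Let $\xi$ be given
    by any choice of a character of $\mu_2$ on each component of
    $R$. Then there are fully faithful functors $\alpha$ and $\Psi$
    such that $\D(X)=\langle\alpha\D(R),\Psi\D([M/G])\rangle$ and,
    functorially,
    \[
      \RHom(\alpha(F),\Psi(N))\simeq\RHom(i_*(F\otimes\xi),N).
    \]
  \end{enumerate}
\end{proposition}
\begin{proof}
  \'Etale locally on $M/G$ we are in the situation of Lemma
  \ref{L:involution}, and we keep its notation. The discrepancies come
  from
  $K_{\tilde U}=\beta^*K_U+(d-1)\tilde E=\rho^*K_{U_1}+\tilde E$. The
  functor $\Psi=\Psi_a$ is defined globally and is fully faithful,
  where $a$ may be chosen separately on each component of
  $\tilde E$. Locally, $U$ is affine and its fixed locus is cut out by
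  $d$ anti-invariant functions. These generate the ample bundle $L$,
  and their Koszul complex shows that any $d$ consecutive powers of
  $L$ generate $\D(U_1)$. This proves (1).

  For (2), choose $a$ so that $\xi=\sgn^{\otimes a}$. Now $E\to R$ is
  the projectivization of a vector bundle of rank $3$. On its fibers,
  $L$ has degree $1$ and $\Orb_E(E)$ has degree $-2$. Let
  $\alpha'(F)$ be the pushforward from $E$ of
  $\Orb_E(-1-a)\otimes F$. Since $\Orb(-1)$ and $\Orb(-2)$ have no
  cohomology on $\PP^2$, the functor $\alpha'$ is fully faithful, and
  locally there are no morphisms to its image from $\Orb$ or
  $L^{\otimes(1-2a)}$. Hence, $\RHom(\Psi(N),\alpha'(F))=0$. The
  exact sequence
  \[
    0\to L^{\otimes(1-a)}\to L^{\otimes(-1-a)}\to
    L^{\otimes(-1-a)}|_E\to0
  \]
  shows that the two images locally generate three consecutive powers
  of $L$. So they generate $\D(X)$.

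  The left adjoint of $\Psi$ is
  $\beta_*(\rho^*(-)\otimes\Orb((2-a)\tilde E))$. The sheaf
  $\rho^*\Orb_E$ is an extension of $\Orb_{\tilde E}$ by
  $\Orb_{\tilde E}(-\tilde E)$. It follows that
  $\rho^*\alpha'(F)\otimes\Orb((2-a)\tilde E)$ is an extension of two
  twists of $F$ by line bundles on $\tilde E$. The first has degree
  $-3$ on the fibers, and $\mu_2$ acts on it by $\sgn^{\otimes a}$.
  The second has degree $-2$, so it is killed by $\beta_*$. The left
  adjoint therefore takes $\alpha'(F)$ to
  $i_*(F\otimes A\otimes\xi)[-2]$, for a line bundle $A$ on $R$. Now
  set $\alpha(F)=\alpha'(F\otimes A^{-1})[2]$.
\end{proof}

\end{document}
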